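# Impossibility of simulating entangled qutrits by finite nonsignalling boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that local projective measurements on a pure state of Schmidt rank three or more cannot be simulated exactly by shared randomness and a nonsignalling box with finite alphabets. The box is arbitrary, and its alphabets need to be finite on one side only. In particular, no bounded number of Popescu–Rohrlich boxes suffices. Combined with a recent construction for qubits, the result determines the pure states that admit such a simulation. Qutrits can be simulated with finite communication, so finite boxes are strictly weaker than finite messages for this task. Explicit error bounds are also obtained. For two qutrits with distinct Schmidt coefficients, error $\varepsilon$ requires a number of input bits of exact order $\log\log(1/\varepsilon)$.

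## 1. Introduction

This paper asks whether a nonsignalling resource of fixed finite size can reproduce all the measurement statistics of an entangled state. A nonsignalling box takes an input from each of two parties, Alice and Bob, and returns an output to each. The law of one party's output does not depend on the other party's input. The standard example is the PR box of Popescu and Rohrlich (1994). Simulation by boxes is a common way to quantify nonlocality because, unlike simulation by messages, it respects the no-signalling property of the target [see Brunner et al. (2014) for a survey].

Consider a state of Schmidt rank $d$,
$$\psi=\sum_{k=1}^d m_k\,e_k\otimes e_k,\qquad m_1\ge\dots\ge m_d>0,\qquad \sum_k m_k^2=1,$$
and let $M=\operatorname{diag}(m_1,\dots,m_d)$. A setting is an ordered orthonormal basis of $\mathbb C^d$. On input $x=(x_1,\dots,x_d)$ Alice measures in the complex conjugate of $x$, and on input $y$ Bob measures in $y$. The outcomes have the law
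$$P(a,b|x,y)=|\langle y_b,Mx_a\rangle|^2. \tag{1.1}$$
A simulation must produce (1.1) for all $x$ and $y$ with the same resource. Shared randomness is unlimited.

Cerf et al. (2005) simulate two maximally entangled qubits with one PR box. Brunner, Gisin and Scarani (2005) show that one box fails for weakly entangled qubits, and Brunner et al. (2008) simulate such states using a box with real-valued inputs. Whether finite alphabets suffice was asked there and by Gisin (2009). Tang, Wang and Bai (2026) answer the question for $d=2$: a bounded number of PR boxes is enough for each state. Dupuis et al. (2007) prove that no finite set of boxes exactly simulates all other boxes, but their targets are not the correlations of a fixed quantum state. Approximate simulation is always possible with a growing number of PR boxes [Forster and Wolf (2011)].

In higher dimensions, de Gois, Santos and Vieira (2026) prove that maximally entangled states with $d\ge4$ cannot be simulated with finite communication. A finite box can be replaced by a finite message, so these states cannot be simulated by finite boxes either. For $d=3$, however, the same authors give an exact protocol with 357 bits. Communication bounds therefore cannot decide the question for qutrits. As far as I know, it has not been decided for any pure state of Schmidt rank three.

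I show that the answer is negative for all of these states, and hence for every $d\ge3$. Section 2 states the result. Partially and maximally entangled qutrits fail for different reasons, which are explained in Sections 3 and 4. Section 5 constructs approximate simulations that nearly match the lower bounds for partially entangled states. Section 6 compares the arguments with the closest earlier work, and Section 7 concludes.

## 2. Models with finitely many types

The following model contains every simulation by finite boxes. Let $X$ and $Y$ be sets of settings.

**Definition 2.1.** A *$K$-model* on $(X,Y)$ consists of a random variable $\lambda$, maps $i_\lambda:X\to\{1,\dots,K\}$ and probability tables $R_\lambda(a,b|i,y)$, all measurable in $\lambda$, such that for every $\lambda$:

1. $\sum_bR_\lambda(a,b|i,y)$ does not depend on $y$;
2. $\sum_aR_\lambda(a,b|i,y)$ does not depend on $i$.

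The number $i_\lambda(x)$ is the *type* of $x$. Put $P_\lambda(a,b|x,y)=R_\lambda(a,b|i_\lambda(x),y)$. The *error* of the model is the supremum over $X\times Y$ of the total variation distance between $\mathbb E P_\lambda(\cdot|x,y)$ and $P(\cdot|x,y)$.

**Example 2.1.** Suppose the parties share a bounded number of nonsignalling boxes whose input and output alphabets on Alice's side have bounded size. They may query the boxes adaptively and process the outputs in any way. Include all private randomness in $\lambda$. Given $\lambda$ and $x$, Alice follows a deterministic strategy, which specifies each query and her final outcome as functions of the earlier outputs. There are boundedly many such strategies. Local wirings of nonsignalling boxes are nonsignalling [Barrett et al. (2005)], so taking the strategy as the type gives a $K$-model with finite $K$. The boxes may depend on $\lambda$, and Bob's alphabets may be infinite.

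Define
$$\varepsilon_K(\psi)=\sup_{X,Y\text{ finite}}\ \inf\{\text{error of a $K$-model on }(X,Y)\}.$$
Only finite sets enter this definition, so lower bounds on $\varepsilon_K$ require no measurability in the settings. Below, $c$ and $C$ denote positive constants that depend only on $\psi$ and may change from line to line.

**Proposition 2.1.** *If $d\ge3$, then $\varepsilon_K(\psi)\ge\exp\{-CK\log(2K)\}$ for all $K\ge1$.*

**Corollary 2.1.** *Projective measurements on $\psi$ can be simulated exactly by shared randomness and a bounded number of finite nonsignalling boxes if and only if $d\le2$.*

*Proof.* For $d\ge3$, use Example 2.1 and Proposition 2.1. The case $d=1$ is trivial. For $\psi=\cos\theta\,e_1\otimes e_1+\sin\theta\,e_2\otimes e_2$ with $0<\theta<\pi/4$, Theorem 1 of Tang, Wang and Bai (2026) gives an exact simulation with at most $128\cot^4\theta$ PR boxes. For $\theta=\pi/4$ one box suffices [Cerf et al. (2005)]. ∎

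On finite sets, the distributions produced by $K$-models form a polytope. Thus, for each $K$, Proposition 2.1 gives a Bell inequality with finitely many settings that holds for all $K$-models and is violated by $\psi$.

The proposition is proved in the Appendix. Measurements that act nontrivially on only three Schmidt vectors reduce it to $d=3$, which is assumed in Sections 3–5.

## 3. Partially entangled qutrits

**Proposition 3.1.**

*(i) If $m_1>m_2\ge m_3$, then $\varepsilon_K(\psi)\ge\exp\{-CK\log(2K)\}$.*

*(ii) If $m_1=m_2>m_3$, then $\varepsilon_K(\psi)\ge cK^{-8}$.*

*Both bounds hold when only real bases are allowed.*

The proof is in the Appendix. Its idea is easiest to see for a simulation without error. Fix $\lambda$, and let $q(u)$ and $r(u)$ be the probabilities that Alice and Bob obtain the basis vector $u$. An outcome pair of quantum probability zero cannot occur. If Alice obtains $u$ and Bob's basis contains $Mu$, he must therefore obtain $Mu$. Hence
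$$q(u)\le r(Mu)\le q(M^2u). \tag{3.1}$$
This is the mechanism of Hardy's ladder [Boschi et al. (1997)]. Together with a chained Bell argument [Braunstein and Caves (1990); Barrett, Kent and Pironio (2006)], it shows that the marginals on the projective line through $e_2$ and $e_3$ are at most $q(e_2)$.

A finite number of types forces further inequalities. Suppose bases with first vectors $u$ and $u'$ have the same type, and Bob's basis satisfies $y_2\perp Mu$ and $y_3\perp Mu'$. The common table must avoid the zeros of both settings, so
$$q(u)\le r(y_1). \tag{3.2}$$
The admissible points $y_1$ are those from which $Mu$ and $Mu'$ are seen at a right angle. In a small real chart they form approximately the circle with these two points as a diameter.

For part (i), start at a point $v_0$ displaced slightly from $e_2$ toward $e_1$, and move outward by (3.1). Among $K+1$ widely separated points, two have the same type. Their circle almost touches the line through $e_2$ and $e_3$. Among $K+1$ points of this circle close to the line, two again have the same type, and their circle crosses the line. It follows that $q(v_0)\le q(e_2)$ for every $\lambda$. Quantum theory gives the opposite strict inequality on average.

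Part (ii) uses one such circle and the fact that the marginals in a basis sum to one. The way inequalities are moved between orthonormal triples resembles the proof of Gleason's theorem by Cooke, Keane and Moran (1985).

## 4. Maximally entangled qutrits

When $M$ is scalar, all quantum marginals equal $1/3$, and the preceding argument gives no contradiction.

**Proposition 4.1.** *If $m_1=m_2=m_3$, then $\varepsilon_K(\psi)\ge e^{-CK}$.*

To explain the proof, take settings whose first vectors are at a small angle $\theta$. Each of the events $\{a=1,b\ne1\}$ and $\{a\ne1,b=1\}$ has quantum probability $\frac13\sin^2\theta$. In an exact simulation, the chained Bell argument makes Alice's and Bob's marginals equal for almost every $\lambda$. The two events then have the same conditional probability, so a table that allows one of them also allows the other.

Such a table can be used only on a product set of settings that avoids two different orthogonality relations. Lemma A.3 shows that a product set of this kind contains very few pairs with nearby first vectors. After division by $\theta^2$, its measure is summable over dyadic values of $\theta$. The quantum probability divided by $\theta^2$ is not summable, so finitely many types cannot supply it.

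## 5. Approximate simulation

Bases modulo phases form a compact manifold of dimension six. Rounding Alice's setting to a net gives $\varepsilon_K\le CK^{-1/6}$ for every two-qutrit state. For generic states the error can be made much smaller.

**Proposition 5.1.** *If $m_1>m_2>m_3$, then $\varepsilon_K(\psi)\le C\exp\{-cK^{1/9}\}$.*

The construction partitions Alice's settings into cells in which every coordinate is known to a fixed relative precision. Within a cell, her measurement is written as a finite mixture of fixed operator triples. This gives nonsignalling tables with the correct mean, but entries close to zero can be negative. I replace those entries by nonnegative estimates and restore the marginals through larger entries. Distinctness of the Schmidt coefficients ensures that the larger entries can absorb the correction.

The estimates come from the following result of de Gois, Santos and Vieira (2026). There are a random variable $\omega$, distributions $p_A(\cdot|u,\omega)$ on a fixed set of fewer than $2^{357}$ messages, and numbers $p_B(w|s,\omega)\in[0,1]$ such that
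$$\mathbb E\sum_s p_A(s|u,\omega)\,p_B(w|s,\omega)=|\langle w,u\rangle|^2 \tag{5.1}$$
for all unit vectors $u,w\in\mathbb C^3$. The lower bounds do not use this result.

Let $K(\varepsilon)$ be the least $K$ with $\varepsilon_K(\psi)\le\varepsilon$. Then $\log_2K(\varepsilon)$ counts the input bits that Alice needs for a box with three outputs. Propositions 3.1 and 5.1 and the net bound give the following corollary.

**Corollary 5.1.** *As $\varepsilon\to0$, $\log K(\varepsilon)$ is of exact order $\log\log(1/\varepsilon)$ if $m_1>m_2>m_3$, and of exact order $\log(1/\varepsilon)$ if $m_1=m_2>m_3$.*

## 6. Comparison with de Gois, Santos and Vieira (2026)

De Gois, Santos and Vieira allow signalling and find that finite simulation first fails at $d=4$. They average a response function over all rays orthogonal to a given ray. On $\mathbb{CP}^3$ this average has two derivatives, which is incompatible with the growth of (1.1) away from its zeros. The idea of applying this smoothing at the zeros is theirs, and Lemma A.3 builds on it.

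On $\mathbb{CP}^2$ the average has only one derivative. Their qutrit protocol shows that a single zero then causes no obstruction. The new step in Section 4 is that no-signalling makes two rare events occur together, so the one available derivative can be used twice. Section 3 has no counterpart in their work, since a model with communication need not satisfy (3.1) for fixed $\lambda$.

Together, the two papers show that every pure state of Schmidt rank three can be simulated by a finite message but not by a finite box.

## 7. Discussion

Among pure states, exact simulation by finite nonsignalling boxes is possible only up to Schmidt rank two. The threshold is the same for PR boxes and for arbitrary finite boxes. It is one dimension lower than the threshold for communication.

The obstruction is quantitatively weak for generic qutrit states. Proposition 5.1 shows that the violations in Proposition 2.1 must decrease faster than any power of $K$. The states in Proposition 3.1(ii) give polynomially large violations and are better candidates for a test that tolerates noise.

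Several questions remain. I have not determined the order of $\log K(\varepsilon)$ for maximally entangled qutrits, and mixed states are not classified. The results also concern resources bounded in the worst case. Castellano, Sekatski and Brunner (2026) show that a finite expected number of communicated bits suffices in every dimension, and the corresponding expected cost for boxes is not studied here.

## Appendix

**Conventions for the lower bounds.** Fix $K$ and $\varepsilon$ with $\varepsilon_K(\psi)<\varepsilon\le1$, and put $\delta=\varepsilon^{1/2}$. (If $\varepsilon_K=1$ there is nothing to prove.) Each lower bound on $\varepsilon$ gives the same bound on $\varepsilon_K$ in the limit. In each proof, finitely many settings are chosen first, using only $\psi$, $K$ and $\varepsilon$. A $K$-model with error at most $\varepsilon$ on these settings is chosen afterwards.

A nonzero vector is identified with its ray when it is listed as a member of a basis. For $u\in x$, let $q_x(u)$ be the $P_\lambda$-probability that Alice obtains $u$ in setting $x$. Define $r_y(v)$ similarly for Bob. These are random variables, and they do not depend on the other party's setting. For each ray $u$, fix a basis $[u]$ with first vector $u$, real if $u$ is real. Write $q(u)=q_{[u]}(u)$ and $r(u)=r_{[u]}(u)$.

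For random variables $U,V$ and an event $G$, write "$U\preceq V$ on $G$" if
$$\mathbb E[(U-V)_+1_G]\le8\delta.$$
I call this relation a *link* and omit $G$ when it is the whole space. Given a list of $N$ links, let $W$ be the sum of the variables $(U-V)_+1_G$. Then $\mathbb EW\le8N\delta$, and $U\le V+W$ on $G$ for every link in the list. All links below come from Lemma A.2.

**Proof of Proposition 2.1.** By Lemma A.1 it is enough to consider $d=3$. Propositions 3.1 and 4.1 cover all cases. ∎

**Proof of Proposition 3.1.** *Part (i).* Put $\mu=m_1/m_2>1$ and $\kappa=m_3/m_2\le1$. On rays, $M$ maps $(z,1,w)$ to $(\mu z,1,\kappa w)$. Let $L=\mu^{2n}$ be the smallest even power of $\mu$ that exceeds $128K^2(\mu/\kappa)^4$. Define
$$v_j=(t_j,1,0),\qquad t_j=L^{j-K}/\mu,\qquad j=0,\dots,K.$$
Lemma A.2(a) gives a chain of $2nK$ links that starts at $q(v_0)$ and passes through every $q(v_j)$.

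Fix $j<l$, and put $a=\mu t_j$ and $b=\mu t_l$. Then $La\le b\le1$. For $u=v_j$, $u'=v_l$ and $v=(z,1,w)$, condition (A.4) becomes
$$(1+ab)w^2=(z-a)(b-z). \tag{A.1}$$
Let $s=\sqrt{ab}/(2K)$ and $w_k=ks$ for $k=0,\dots,K$. Since $b\ge4a$,
$$(1+ab)w_k^2\le ab/2\le a(b-2a).$$
Hence there is $z_k\in[a,2a]$ for which $(z_k,w_k)$ solves (A.1). Put $u_k=(\mu z_k,1,\kappa w_k)$. Lemma A.2(c) and (a) give Bob's bases $y^k$ with
$$q(v_j)\preceq r_{y^k}(z_k,1,w_k)\preceq q(u_k), \tag{A.2}$$
where the first link holds on the event that $[v_j]$ and $[v_l]$ have the same type.

Next fix $k<k'$. For $u=u_k$, $u'=u_{k'}$ and $v=(0,1,w)$, condition (A.4) becomes
$$\mu^4z_kz_{k'}(1+w^2)+(w-\kappa^2w_k)(w-\kappa^2w_{k'})=0.$$
The left side is positive at $w=\kappa^2w_k$. At $w=\kappa^2(w_k+w_{k'})/2\le1$ it is at most
$$8\mu^4a^2-\frac{\kappa^4s^2}{4}=8\mu^4a^2-\frac{\kappa^4ab}{16K^2}<0,$$
by the choice of $L$. So the equation has a real root $w$. Lemma A.2(c), and Lemma A.2(b) with $f=e_2$ and $g=e_3$, give a basis $y$ with
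$$q(u_k)\preceq r_y(0,1,w)\preceq q(e_2), \tag{A.3}$$
where the first link holds on the event that $[u_k]$ and $[u_{k'}]$ have the same type.

List all these links, for all $j<l$ and $k<k'$. There are $O(nK+K^4)$ of them, and $n\le C\log(2K)$. For every $\lambda$, two of the bases $[v_j]$ have the same type. For that pair, two of the corresponding bases $[u_k]$ have the same type. Therefore, by (A.2) and (A.3),
$$q(v_0)\le q(e_2)+(2nK+4)W.$$
The quantum marginals of $v_0$ and $e_2$ differ by $(m_1^2-m_2^2)t_0^2/(1+t_0^2)$. Taking expectations gives
$$\tfrac12(m_1^2-m_2^2)t_0^2\le2\varepsilon+CK^6\delta.$$
Since $t_0\ge\exp\{-CK\log(2K)\}$, part (i) follows.

*Part (ii).* Put $\kappa=m_3/m_1<1$, so that $M$ acts on rays as $\operatorname{diag}(1,1,\kappa)$. Let $p(\varphi)=(\cos\varphi,\sin\varphi,0)$ and $Q=q(e_1)$. Lemma A.2(b) has two consequences.

First, $Q\preceq q_x(p(\varphi))$ for every basis $x$ containing $p(\varphi)$. Second, every real $u$ lies in the span of $e_3$ and some $p(\varphi)$, so $q_x(u)\preceq q(p(\varphi))\preceq Q$.

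Set $h=\kappa^3/(6K)$, $v_0=(1,0,h)$ and $v_*=(1,0,\kappa^2h)$. For $\varphi\in[0,1]$ define
$$u_\varphi=e_3-\frac{h}{\cos\varphi}\,p(\varphi),\qquad w_\varphi=p(\varphi)+\frac{h}{\kappa^2\cos\varphi}\,e_3.$$
Only finitely many values of $\varphi$, chosen below, will be used. Let $W$ refer to all the links that follow.

The vectors $u_\varphi$ and $v_0$ are orthogonal. Complete them to a real basis $x'$. We have $q_{x'}(v_0)\preceq r(Mv_0)\preceq q(v_*)$, and the marginal of the third vector is at most $Q+2W$. Hence
$$q_{x'}(u_\varphi)\ge1-Q-q(v_*)-4W.$$
The vectors $M^2u_\varphi$, $w_\varphi$ and $p(\varphi+\pi/2)$ form another basis $x''$. The links
$$q_{x'}(u_\varphi)\preceq r(Mu_\varphi)\preceq q_{x''}(M^2u_\varphi),\qquad Q\preceq q_{x''}(p(\varphi+\pi/2))$$
then yield
$$q_{x''}(w_\varphi)\le q(v_*)+7W.$$

The ray $M^{-1}w_\varphi$ is spanned by $p(\varphi)+\eta e_3$, where $\eta=1/(6K\cos\varphi)<1/(3K)$. Fix $0\le j<l\le K$ and put $\Delta=(l-j)/K$. For $u=p(j/K)$, $u'=p(l/K)$ and $v=M^{-1}w_\varphi$, condition (A.4) becomes
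$$\eta^2\cos\Delta-\sin(\varphi-j/K)\sin(l/K-\varphi)=0.$$
The left side is positive at $\varphi=j/K$. It is negative at $\varphi=(j+l)/(2K)$, because $\sin(\Delta/2)\ge\Delta/3\ge1/(3K)$. Choose a root $\varphi$ between these points. Lemma A.2 gives a basis $y$ with
$$Q\preceq q(p(j/K))\preceq r_y(M^{-1}w_\varphi)\preceq q_{x''}(w_\varphi),$$
where the middle link holds when $[p(j/K)]$ and $[p(l/K)]$ have the same type.

For every $\lambda$, some pair $j<l$ has this property. Thus $Q\le q(v_*)+10W$. There are $O(K^2)$ links, and the quantum marginals of $e_1$ and $v_*$ differ by at least $cK^{-2}$. So $cK^{-2}\le2\varepsilon+CK^2\delta$, which proves part (ii). ∎

**Proof of Proposition 4.1.** Identify bases with unitary matrices. Take a sufficiently fine finite net of $U(3)$ and a $K$-model on it with error strictly between $0$ and $\varepsilon$, or zero, leaving room for the rounding error. This is possible because $\varepsilon>\varepsilon_K$. Rounding settings to the net gives a jointly measurable $K$-model on all bases with error at most $\varepsilon$.

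Let $G_\theta$ be rotation by $\theta$ in the first two coordinates. Let $\nu_\theta$ be the law of $(gH,gG_\theta H')$, where $g$ is Haar distributed on $U(3)$, $H$ and $H'$ are Haar distributed on $U(1)\times U(2)$, and all three are independent. Let $\pi_{ab}$ be the law of $(x,y)$ obtained by choosing a uniform orthogonal pair of rays $(x_a,y_b)$ and completing the two bases uniformly and independently.

Put
$$F=P_\lambda(a=1,b\ne1|x,y),\qquad F'=P_\lambda(a\ne1,b=1|x,y).$$
Then $F-F'=q_x(x_1)-r_y(y_1)$. Since $M$ is scalar, Lemma A.2(b) applies to any two rays after a choice of phases. It gives $\mathbb E(F-F')_+\le8\delta$. Consequently,
$$\mathbb E\int\min(F,F')\,d\nu_\theta\ge\tfrac13\sin^2\theta-9\delta.$$

Let $\tau=\varepsilon^{1/4}$. For a type $i$ and $a,b\in\{2,3\}$, define
$$S_i=\{x:i_\lambda(x)=i\},\qquad T_{iab}=\{y:R_\lambda(1,b|i,y)>\tau,\ R_\lambda(a,1|i,y)>\tau\}.$$
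Then
$$\min(F,F')\le2\tau+\sum_{i,a,b}1_{S_i}(x)1_{T_{iab}}(y).$$
The quantum probability of $(1,b)$ vanishes on the support of $\pi_{1b}$, and that of $(a,1)$ vanishes on the support of $\pi_{a1}$. By Markov's inequality,
$$\mathbb E\big[(\pi_{1b}+\pi_{a1})(S_i\times T_{iab})\big]\le2\varepsilon/\tau.$$

Apply Lemma A.3 with $\sigma=\varepsilon^{1/4}$ to each of the $4K$ product sets, and take expectations. Since $\frac13\sin^2\theta\ge\theta^2/4$ for $\theta\le1/2$, summing over $\theta=2^{-1},\dots,2^{-n}$ with weights $\theta^{-2}$ gives
$$n/4\le384K+CK4^n\varepsilon^{1/4}.$$
The choice $n=1540K$ yields $\varepsilon\ge e^{-CK}$. ∎

**Proof of Proposition 5.1.** Let $C_0\ge1$ be the constant in Lemma A.4. Put $\tau=1/(1000C_0)$ and $\rho=\tau/5$. Fix $\eta\in(0,1/10]$. I construct a model on all bases with error $O(\eta)$ and $O(\log^9(1/\eta))$ types.

*Cells.* Let $\Phi$ be the unitary $3\times3$ Fourier matrix, and put
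$$x(t)=x\,\Phi\operatorname{diag}(1,e^{it},e^{2it})\,\Phi^*.$$
Each entry of $x(t)$ is a polynomial of degree at most two in $e^{it}$, with coefficient vector of norm $3^{-1/2}$. By Lagrange interpolation, for a small absolute $c$, its modulus is below $c\eta^2$ for at most two values $t\in\{0,\eta,\dots,18\eta\}$. For one of these 19 values, all nine entries therefore have modulus at least $c\eta^2$.

Alice replaces $x$ by this $x(t)$, at the cost of an error $O(\eta)$. The rest of the simulation is exact. A grid in the logarithms and arguments of the entries partitions the new bases into $O(\log^9(1/\eta))$ cells. Each cell has a representative $x^\circ$ such that, throughout the cell,
$$x_{ak}=x^\circ_{ak}(1+\xi_{ak}),\qquad|\xi_{ak}|\le\rho.$$
Here $x_{ak}$ is the $k$th coordinate of $x_a$. For Bob's basis $y$, define
$$P^\circ_{ab}=P(a,b|x^\circ,y),\qquad B_{ab}=\Big(\sum_km_k|x^\circ_{ak}||y_{bk}|\Big)^2>0.$$

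*A nonsignalling table.* Consider the Hermitian triples $(Z_1,Z_2,Z_3)$ with sum $I$ for which the real and imaginary parts of $(Z_a-x_a^\circ x_a^{\circ*})_{kl}$ are at most $3\rho|x^\circ_{ak}||x^\circ_{al}|$ in absolute value. They form a polytope whose number of vertices is bounded by an absolute constant. The polytope contains $(x_ax_a^*)_a$, so Alice can draw a vertex $Z$ with this mean. Put
$$L_{ab}=\langle y_b,MZ_aMy_b\rangle.$$
The row sums of $L$ are $\operatorname{tr}(MZ_aM)$ and its column sums are $|My_b|^2$. Also,
$$\mathbb EL_{ab}=P(a,b|x,y),\qquad|L_{ab}-P^\circ_{ab}|\le5\rho B_{ab}=\tau B_{ab}.$$
Call $(a,b)$ *small* if $P^\circ_{ab}<\tau B_{ab}$. All other entries of $L$ are nonnegative.

*Small entries.* Let $c_k=m_k\bar y_{bk}x^\circ_{ak}$. Then $\langle y_b,Mx_a\rangle=\langle w_{ab},u_a\rangle$, where
$$u_a=\Big(1+\xi_{a3},\ \frac{\xi_{a1}-\xi_{a3}}{\rho},\ \frac{\xi_{a2}-\xi_{a3}}{\rho}\Big),\qquad\bar w_{ab}=(c_1+c_2+c_3,\ \rho c_1,\ \rho c_2).$$
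Both vectors are nonzero, and $|u_a|^2\le12$. For a small entry, $|w_{ab}|^2\le P^\circ_{ab}+\rho^2B_{ab}\le2\tau B_{ab}$.

For each $a$, Alice draws the message $s_a$ of (5.1) for $u_a/|u_a|$, and an independent bit $\chi_a$ with mean $|u_a|^2/12$. Put
$$D_{ab}=12\chi_a|w_{ab}|^2\,p_B\big(w_{ab}/|w_{ab}|\ \big|\ s_a,\omega\big).$$
By (5.1), $\mathbb ED_{ab}=P(a,b|x,y)$. For a small entry, $0\le D_{ab}\le24\tau B_{ab}$ and $|D_{ab}-L_{ab}|\le26\tau B_{ab}$.

*Restoring the marginals.* Regard entries as edges of the complete bipartite graph on rows and columns. Choose a spanning tree of maximal weight for $P^\circ$. Deleting a tree edge $e$ defines a cut, and $e$ has the largest weight among the edges crossing it. Lemma A.4 gives
$$B_f\le9C_0P^\circ_e$$
for every edge $f$ crossing this cut, including $f=e$. In particular, no tree edge is small.

Each small edge $f$ closes a cycle with the tree. Let $\Gamma^f$ be the matrix with alternating entries $\pm1$ around that cycle, entry $+1$ at $f$, and zeros elsewhere. Define
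$$R=L+\sum_{f\text{ small}}(D_f-L_f)\Gamma^f.$$
This matrix has the same row and column sums as $L$. The tree and the set of small edges depend only on $(x^\circ,y)$, so $\mathbb ER=P(\cdot|x,y)$.

An entry of $R$ outside the tree equals $D_f$ or a nonnegative $L_f$. A tree edge $e$ is affected by at most four small edges, all of which cross its cut. Hence
$$R_e\ge P^\circ_e\,[1-9C_0\tau(1+4\cdot26)]\ge0.$$
Thus $R$ is a probability table.

Let Alice's type consist of the cell, the vertex, the three messages and the three bits. Let $\lambda$ consist of $\omega$ and her private randomness. Then $R$ depends only on $\lambda$, the type and $y$, and Definition 2.1 holds with $K\le C\log^9(1/\eta)$. Solving for $\eta$, and enlarging $C$ to cover small $K$, completes the proof. ∎

**Lemma A.1.** *Let $w=m_1^2+m_2^2+m_3^2$, and let $\psi'$ be the qutrit state with coefficients $m_k/\sqrt w$, $k\le3$. Then $\varepsilon_K(\psi)\ge w\,\varepsilon_K(\psi')/6$.*

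*Proof.* Take finite sets of qutrit bases and extend every basis by $e_4,\dots,e_d$. Consider a $K$-model for $\psi$ on these sets with error at most $\varepsilon$. We may assume $\varepsilon<w$. Fix one setting $x^\circ$ of Alice. Let $w_\lambda=P_\lambda(a\le3|x^\circ)$, and let $z(x,y)$ be the $P_\lambda$-probability that exactly one outcome exceeds 3. Then $\mathbb Ez(x,y)\le\varepsilon$ and $|\mathbb Ew_\lambda-w|\le\varepsilon$.

Let $T$ be the upper left $3\times3$ block of $R_\lambda(\cdot|i,y)$. Rescale Alice's first three marginals to a vector $\alpha$ of total mass $w_\lambda$, using the uniform vector if they all vanish. Define $\beta$ from Bob's marginals in the same way. Then $\alpha$ depends only on $(\lambda,i)$ and $\beta$ only on $(\lambda,y)$. For $i=i_\lambda(x)$,
$$\|T\mathbf 1-\alpha\|_1+\|T^{\mathsf T}\mathbf 1-\beta\|_1\le2z(x,y)+2z(x^\circ,y).$$

There is a nonnegative matrix $T'$ with marginals $\alpha,\beta$ whose entrywise $\ell_1$ distance from $T$ is at most twice the left side. It is obtained by scaling down excessive rows, then excessive columns, and adding a rank-one correction [Altschuler, Weed and Rigollet (2017), Lemma 7].

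Let $P'$ be the quantum law for $\psi'$. Then $\|\mathbb ET'-wP'\|_1\le8\varepsilon+2\varepsilon$. Reweight the law of $\lambda$ by $w_\lambda/\mathbb Ew_\lambda$ and use the tables $T'/w_\lambda$. This is a $K$-model for $\psi'$ with $\ell_1$ error at most $11\varepsilon/w$, hence total variation error at most $6\varepsilon/w$. ∎

**Lemma A.2.** *Let $d=3$, and consider a $K$-model with error at most $\varepsilon$ whose settings include those named below.*

*(a) If $u\in x$ and $Mu\in y$, then $q_x(u)\preceq r_y(Mu)$. The same holds with the parties exchanged.*

*(b) Let $f,g$ be orthonormal eigenvectors of $M$, with the eigenvalue of $f$ at least that of $g$. Let $u$ be a nonzero real combination of them. Let $U$ be either party's marginal of $u$, and $V$ either party's marginal of $f$, in any bases. Then $U\preceq V$, provided the settings include finitely many auxiliary bases determined by $M,u,f,g$ and $\varepsilon$.*

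*(c) Let $u,u',v$ be nonzero real vectors with*
$$\langle Mu,Mu'\rangle\,|v|^2=\langle Mu,v\rangle\langle v,Mu'\rangle. \tag{A.4}$$
*There is a real basis $y$ with first vector $v$, not depending on the model, such that $q(u)\preceq r_y(v)$ on the event $\{i_\lambda([u])=i_\lambda([u'])\}$.*

*Proof.* For $u\in x$ and $v\in y$, the difference $q_x(u)-r_y(v)$ is at most the $P_\lambda$-probability that Alice obtains $u$ and Bob does not obtain $v$. By (1.1),
$$\mathbb E(q_x(u)-r_y(v))_+\le\sin^2\angle(Mu,v)+\varepsilon. \tag{A.5}$$
Since $M$ is Hermitian, the same bound holds with the parties exchanged. This proves (a).

For (b), let $n=\lceil1/\delta\rceil$. In the real span of $f$ and $g$, applying $M$ does not increase the angle between a ray and $f$. Start from $u_0=u$. Obtain $u_{k+1}$ by turning $Mu_k$ toward $f$ through the angle $\pi/(2n)$, stopping at $f$ if it is reached. Then $u_n=f$.

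Apply (A.5) along this sequence, alternating the parties and using the bases $[u_k]$ at intermediate steps. Add one step from $f$ to $f$ if needed to finish with the correct party. This gives
$$\mathbb E(U-V)_+\le(n+1)\Big(\frac{\pi^2}{4n^2}+\varepsilon\Big)\le5\delta+3\delta.$$

Condition (A.4) says that the projections of $Mu$ and $Mu'$ onto $v^\perp$ are orthogonal. So $v$ can be completed to a real basis with $y_2\perp Mu$ and $y_3\perp Mu'$. If $[u]$ and $[u']$ have the same type $i$, then
$$q(u)=\sum_bR_\lambda(1,b|i,y)\le r_y(v)+P_\lambda(1,2|[u],y)+P_\lambda(1,3|[u'],y).$$
Each of the last two terms has mean at most $\varepsilon$. This proves (c). ∎

**Lemma A.3.** *Let $\nu_\theta$ and $\pi_{ab}$ be as in the proof of Proposition 4.1. For Borel sets $S,T\subset U(3)$ and $a,b\in\{2,3\}$, put $\beta=(\pi_{1b}+\pi_{a1})(S\times T)$. For all $\sigma\in(0,1]$ and $n\ge1$,*
$$\sum_{k=1}^n4^k\,\nu_{2^{-k}}(S\times T)\le96+6\cdot4^n\,(\sigma+\beta/\sigma^2).$$

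*Proof.* Equip $\mathbb{CP}^2$ with its uniform probability measure. Let $\mathcal Af(v)$ be the average of $f$ over the rays orthogonal to $v$. The space $L^2(\mathbb{CP}^2)$ is the orthogonal sum of pairwise inequivalent irreducible spaces $\mathcal H_j$, $j\ge0$, consisting of harmonic polynomials of bidegree $(j,j)$ [Rudin (1980), Chapter 12].

The operator $\mathcal A$ commutes with $U(3)$, so it is scalar on each $\mathcal H_j$. To find the scalar, take $f(u)=(u_1\bar u_2)^j$ and a standard complex Gaussian vector $\xi$ in $v^\perp$. Wick's formula gives
$$\mathbb E(\xi_1\bar\xi_2)^j=j!\,(-v_1\bar v_2)^j,\qquad\mathbb E|\xi|^{2j}=(j+1)!.$$
Hence $\mathcal A=(-1)^j/(j+1)$ on $\mathcal H_j$.

For a function $h$ on $\mathbb{CP}^2$, define a function on $U(3)$ by
$$\Delta_\theta h(g)=h(gG_\theta e_1)+h(gG_{-\theta}e_1)-2h(ge_1).$$
If $h\in\mathcal H_j$, then $h(gG_\theta e_1)=\sum_{|l|\le2j}h_l(g)e^{il\theta}$. The functions $h_l$ are orthogonal, since they transform by distinct characters under right translation by $G_\theta$. Therefore
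$$\|\Delta_\theta h\|_2\le4\min(1,j^2\theta^2)\,\|h\|_2.$$
The operator $\Delta_\theta$ commutes with left translation, so the images of different $\mathcal H_j$ are orthogonal. Also, $\sum_{k\ge1}4^k\min(1,j^416^{-k})\le3j^2$. For every Borel set $B\subset\mathbb{CP}^2$, it follows that
$$\sum_{k\ge1}4^k\,\|\Delta_{2^{-k}}\mathcal A1_B\|_2^2\le48\,\|1_B\|_2^2\le48. \tag{A.6}$$

For Haar distributed $x$ and $y$, put
$$s_l(u)=\Pr(x\in S\mid x_l=u),\qquad t_l(v)=\Pr(y\in T\mid y_l=v).$$
Define
$$A=\{s_1>\sigma\},\quad A'=\{s_a>\sigma\},\quad B=\{t_b>\sigma\},\quad B'=\{t_1>\sigma\},$$
and let $h=\mathcal A1_B$ and $h'=\mathcal A1_{A'}$. Since $\pi_{1b}(S\times T)=\int s_1\mathcal At_b$ and $\pi_{a1}(S\times T)=\int t_1\mathcal As_a$,
$$\int_Ah+\int_{B'}h'\le\beta/\sigma^2. \tag{A.7}$$

Let $e(v)=\Pr(y\in T,\ y_b\notin B\mid y_1=v)$. Then $t_1\le h+e$, and $\int e=\int_{B^c}t_b\le\sigma$. Thus $t_1\le1_{B'}h+e+\sigma$. In the same way, $s_1\le1_Ah'+e'+\sigma$ for some $e'\ge0$ with $\int e'\le\sigma$.

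Now let $g$ be Haar distributed, and put $u=ge_1$ and $v=gG_\theta e_1$. The functions $s_1,t_1,h,h'$ take values in $[0,1]$, so
$$\begin{aligned}\nu_\theta(S\times T)=\mathbb E[s_1(u)t_1(v)]&\le\mathbb E[1_A(u)h'(u)\,1_{B'}(v)h(v)]+4\sigma\\&\le\tfrac12\mathbb E[1_A(u)h(v)^2]+\tfrac12\mathbb E[1_{B'}(v)h'(u)^2]+4\sigma.\end{aligned}$$
Nonnegativity of $h$ gives $0\le h(v)\le\Delta_\theta h(g)+2h(u)$. Hence
$$\mathbb E[1_A(u)h(v)^2]\le2\|\Delta_\theta h\|_2^2+8\int_Ah.$$
Replacing $g$ by $gG_\theta$ gives the corresponding bound for the term with $h'$. By (A.7),
$$\nu_\theta(S\times T)\le\|\Delta_\theta h\|_2^2+\|\Delta_\theta h'\|_2^2+4\sigma+4\beta/\sigma^2.$$
Take $\theta=2^{-k}$, multiply by $4^k$, sum over $k\le n$ and apply (A.6). ∎

**Lemma A.4.** *Suppose $m_1>m_2>m_3$. For bases $x,y$ and sets $I,J\subset\{1,2,3\}$, call $(a,b)$ crossing if exactly one of $a\in I$ and $b\in J$ holds. Let $V$ be the sum of $P(a,b|x,y)$ over the crossing pairs. There is a constant $C_0$, depending only on $M$, such that every crossing pair satisfies*
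$$\Big(\sum_km_k|x_{ak}||y_{bk}|\Big)^2\le C_0V.$$

*Proof.* Define the projections $E=\sum_{a\in I}x_ax_a^*$ and $F=\sum_{b\in J}y_by_b^*$. Computing the Hilbert–Schmidt norm of $ME-FM$ in the bases $x,y$, and then in the standard basis, gives
$$V=\sum_{k,l}|m_kE_{kl}-m_lF_{kl}|^2.$$
The diagonal terms give $(E_{kk}-F_{kk})^2\le CV$. For $k\ne l$, the terms $(k,l)$ and $(l,k)$ bound $m_kE_{kl}-m_lF_{kl}$ and $m_lE_{kl}-m_kF_{kl}$. Since $m_k\ne m_l$, they imply $|E_{kl}|^2+|F_{kl}|^2\le CV$.

A projection satisfies $E_{kk}(1-E_{kk})=\sum_{l\ne k}|E_{kl}|^2$, and likewise for $F$. Therefore
$$\begin{aligned}&E_{kk}(1-F_{kk})+F_{kk}(1-E_{kk})\\&\qquad=E_{kk}(1-E_{kk})+F_{kk}(1-F_{kk})+(E_{kk}-F_{kk})^2\le CV.\end{aligned}$$
For a crossing pair, the left side is at least $|x_{ak}|^2|y_{bk}|^2$. The Cauchy–Schwarz inequality and $\sum_km_k^2=1$ finish the proof. ∎
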